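\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{{\rm d}}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\DB}{\underline{\Omega}}
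\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Syzygies and defects of nodal varieties]
{On the syzygies and defects of nodal varieties of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14M10, 13D02; Secondary 14F17, 32S35}

\keywords{nodal varieties, complete intersections, syzygies, defects, minimal exponent, Hodge filtration}

\begin{abstract}
We find the optimal lower bound for the degree of a nontrivial syzygy of the Jacobian matrix of a nodal complete intersection, for every dimension and every multidegree. It comes from a vanishing theorem valid for all complete intersections with Du Bois singularities, isolated or not.

We also show that the nodes of an arbitrary nodal projective variety $X$ of dimension $m$, with hyperplane class $H$, impose independent conditions on the linear system $|(\lfloor m/2\rfloor+1)(K_X+mH)|$.
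\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $S=\C[x_0,\dots,x_n]$, and let $\Omega^j$ be the $S$-module of polynomial $j$-forms on $\C^{n+1}$, graded by $\deg x_i=\deg \dd x_i=1$. A homogeneous polynomial $f$ of degree $d$ has a Koszul complex $K^*(f)=(\Omega^*,\dd f\wedge)$. The space $H^n(K^*(f))_{n+r}$ consists of the relations with coefficients of degree $r$ among the partial derivatives of $f$, taken modulo the obvious ones.

Suppose that the hypersurface $f=0$ in $\PP^n$ is nodal. Dimca and Sticlaru \cite[Theorem 2.1]{DSt} proved that $H^n(K^*(f))_\mu=0$ for $\mu<nd/2$ if $n$ is even, and for $\mu\le (n-1)d/2$ if $n$ is odd. Equivalently \cite[Corollary 2.2]{DSt}, the nodes impose independent conditions on the forms of degree $\lceil n/2\rceil (d-2)$. Dimca \cite{D} then reached the range $\mu<nd/2$ for $n$ odd, and this range is optimal. Dimca and Saito \cite[Theorem 9]{DSa} obtained the vanishing for $\mu<\alpha d$ when the singularities are isolated and weighted homogeneous, $\alpha$ being the least of their minimal exponents. In this paper we remove the restriction on the codimension. The statement on syzygies and the statement on the position of the nodes then become two different problems, and we treat both.

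The second section deals with the syzygies of the Jacobian matrix of a complete intersection $X\subset \PP^n$ of dimension $m$ and multidegree $d_1\le\dots\le d_c$. We prove in Theorem \ref{thmA} that, if $X$ has Du Bois singularities, then a nontrivial syzygy with coefficients of degree $r$ satisfies
\begin{equation}\label{main}
r+n\ \ge\ \alpha_Xd_1+d_2+\dots+d_c .
\end{equation}
Here $\alpha_X$ is the minimal exponent, normalized as below; it equals $(m+1)/2$ for nodes. The singularities need not be isolated or weighted homogeneous, and their embedding dimension is arbitrary. The third section shows that \eqref{main} is optimal for nodal complete intersections of every dimension and every multidegree, and that it fails without the Du Bois hypothesis.

In the last section $X$ is any nodal projective variety of dimension $m$, with hyperplane class $H$, and nothing is assumed about its equations. We prove in Theorem \ref{thmC} that its nodes impose independent conditions on
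\begin{equation}\label{main2}
\left|\left(\left\lfloor m/2\right\rfloor+1\right)(K_X+mH)\right| ,
\end{equation}
together with a version for all isolated hypersurface singularities. A hypersurface has $K_X+mH=(d-2)H$, so that \eqref{main2} is then exactly the bound of \cite{DSt}. In particular \eqref{main2} is sharp for $m$ odd. For $m$ even we do not know the best coefficient, see Remark \ref{rkopen}.

In higher codimension, the closest earlier results known to us are the following. For nodal curves, \eqref{main} is the bound of Campillo, Carnicer and Garc\'\i a de la Fuente \cite{CCF} in the Poincar\'e problem, extended to other curves in \cite{Es} and \cite{CHPSU}. The study of the conditions imposed by nodes of surfaces goes back to Severi \cite{Sev}. Musta\c t\u a and Popa \cite{MP1} treated singular points of hypersurfaces by means of Hodge ideals, and Vo \cite{V} did so for points of multiplicity at least three on intersections of two hypersurfaces. Nodal complete intersection threefolds with defect are studied by Kloosterman \cite{K}. Our guiding idea, that syzygies disappear in the range where the Hodge and pole order filtrations agree, is the one of \cite{DSt}. We apply it to complexes of sheaves on the hypersurface given by the Cayley trick.

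We now fix the terminology. Let $X:f_1=\dots=f_c=0$ be a reduced complete intersection in $\PP^n$ of dimension $m=n-c\ge1$, with $d_i=\deg f_i$ and $2\le d_1\le\dots\le d_c$. We set
$$I=(f_1,\dots,f_c),\qquad \Phi=\dd f_1\wedge\dots\wedge \dd f_c,\qquad |d|=d_1+\dots+d_c,$$
and we write $\iota$ for the contraction with the Euler field $\sum x_i\partial_{x_i}$.

\begin{definition}\label{def}
Let $c<j\le n$. A form $\omega\in\Omega^j$ is a {\it syzygy} of $X$ if $\dd f_i\wedge\omega\in I\Omega^{j+1}$ for all $i$. A syzygy is {\it trivial} if it lies in
$$\Phi\wedge\Omega^{j-c}+\iota\,\Omega^{j+1}+I\Omega^j .$$
We denote by $ER^j(X)$ the graded module of syzygies modulo trivial syzygies, and we put
$$mdr(X)=\min\{r \ :\ ER^n(X)_{n+r}\ne0\}.$$
\end{definition}

An $n$-form of degree $n+r$ is the same thing as a vector $(a_0,\dots,a_n)$ of polynomials of degree $r$. It is a syzygy when it is killed by the Jacobian matrix $(\partial f_i/\partial x_k)$ over $S/I$. The trivial ones are generated by the Euler relation and by the relations given by Cramer's rule. For $c=1$ one has
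$$ER^n(X)=H^n(K^*(f)).$$
Indeed, if $\dd f\wedge\omega=f\gamma$, then $\omega-\iota\gamma/d$ is killed by $\dd f$. Moreover $f\Omega^n\subset \dd f\wedge\Omega^{n-1}+\iota\Omega^{n+1}$, and $\dd f\wedge\eta+\iota\gamma$ is killed by $\dd f$ only when $\gamma=0$.

The {\it minimal exponent} $\alt(Z)$ of a divisor $Z$ in a smooth variety is the negative of the largest root of its reduced Bernstein--Sato polynomial. Chen, Dirks, Musta\c t\u a and Olano \cite{CDMO} defined $\alt(X)$ for a local complete intersection $X$ of codimension $c$. By \cite[Theorem 1.1]{CDMO}, it is the minimal exponent of the divisor $\sum y_if_i=0$ in the region $(y_1,\dots,y_c)\neq0$, where the $f_i$ are local equations of $X$. We use the normalization
$$\alpha_X=\alt(X)-c+1,$$
which does not depend on the embedding. For hypersurface singularities it is therefore the usual minimal exponent, and it is at most $(m+1)/2$ when $X$ is singular. One has $\alpha_X\ge1$ exactly when $X$ is Du Bois, and $\alpha_X>1$ exactly when $X$ has rational singularities, see \cite{CDMO} and \cite{MP4}.

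\section{The Hodge filtration and the syzygies of complete intersections} \label{sec2}

We need three results on mixed Hodge modules.

The first is Saito's vanishing theorem \cite[Proposition 2.33]{Sa2}. Let $P$ be a smooth projective variety. Let $(\MM,F)$ be a filtered left $\mathcal D_P$-module underlying a mixed Hodge module supported on a reduced subvariety $W\subset P$, or a filtered direct summand of one. The graded pieces of its de Rham complex are the complexes $\GG$ with terms $\GG^i=\Omega^i_P\otimes\Gr^F_{a+i}\MM$, for a fixed integer $a$. They are complexes of $\OO_W$-modules \cite[Lemme 3.2.6]{Sa1}, and for any ample line bundle $A$ on $W$ one has
\begin{equation}\label{KS}
\begin{aligned}
\HH^i(\GG\otimes A^{-1})&=0 \quad\text{for } i<\dim P,\\
\HH^i(\GG\otimes A)&=0 \quad\text{for } i>\dim P.
\end{aligned}
\end{equation}

The second concerns a reduced divisor $Z\subset P$ with local equation $g$, and a rational number $\beta\in(0,1]$. The Hodge filtration of $\OO(*Z)g^{-\beta}$, defined in \cite{MP2} by means of a cyclic covering, satisfies $F_{-1}=0$ and
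\begin{equation}\label{FP}
F_s\subset \OO(sZ)g^{-\beta},\quad\text{with equality if } 0\le s\le\alt(Z)-\beta,
\end{equation}
see \cite[Corollary C]{MP3}.

The third concerns a reduced local complete intersection $X\subset\PP^n$ of pure codimension $c$, with normal bundle $N_X$. The local cohomology sheaf $\cH^c_X(\OO_{\PP^n})$ underlies a mixed Hodge module. Let $O_s$ be its subsheaf killed by $\II_X^{s+1}$. Then $F_{-1}=0$ and
\begin{equation}\label{FO}
F_s\subset O_s,\qquad O_s/O_{s-1}=\Sym^sN_X\otimes\det N_X .
\end{equation}
Vector fields act on the last sheaves, up to sign, through the natural map $T_{\PP^n}\to N_X$. Moreover $F_0=O_0$ if $\alpha_X\ge1$. See \cite{MP4} and \cite[Theorem 1.3]{CDMO}.

\medskip

We begin with a statement on an arbitrary ambient variety. The differentials of the local equations $g$ of $Z$ glue to a section $\dd g$ of $\Omega^1_P(Z)\otimes\OO_Z$.

\begin{prop}\label{propA}
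Let $Z$ be a reduced very ample divisor on a smooth projective variety $P$, and let $\alpha$ be a rational number with $1<\alpha\le\alt(Z)$. Let $L$ be a line bundle such that $\alpha Z-L$ is ample, and let $l<\dim P$. Consider the complex $\CC$ with terms
$$\CC^i=\Omega^i_P\otimes L((i-l)Z)\otimes\OO_Z$$
and differential $\dd g\wedge$. Then every $\psi\in H^0(\CC^l)$ with $\dd g\wedge\psi=0$ has zero class in $\HH^l(\CC)$.
\end{prop}

\proof
Write $\alpha=k+\beta$, with $k\ge1$ an integer and $\beta=a/e\in(0,1]$.

Assume first that $\OO(Z)=B^{e}$ for a line bundle $B$; very ampleness plays no role in this case. This root defines a cyclic \'etale covering of $P\setminus Z$. The direct image on $P$ of the constant Hodge module of the covering has $\MM=B^a(*Z)$ as a filtered direct summand. Locally $\MM=\OO(*Z)g^{-\beta}$, with $g^{-\beta}$ a generator of $B^a$. The line bundle $A=B^a(kZ)\otimes L^{-1}$ is ample. By \eqref{KS}, the complex
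$$\GG^i=\Omega_P^i\otimes\Gr^F_{k+i-l}\MM\otimes A^{-1}$$
has $\HH^l(\GG)=0$. The inclusions \eqref{FP} induce maps $\GG^i\to\CC^i$. We have $\dd(g^{-\beta-s})=-(\beta+s)g^{-\beta-s-1}\dd g$, so these maps form a morphism of complexes once they are multiplied by suitable nonzero constants. Since \eqref{FP} is an equality for $s=k-1$ and $s=k$, this morphism is bijective in degree $l$ and injective in degree $l+1$. Hence $\psi$ comes from a cycle in $H^0(\GG^l)$, and its class is zero.

In general we use a Bloch--Gieseker covering. Put $p=\dim P$ and take general divisors $B_0,\dots,B_p\in|Z|$. They define a finite map $P\to\PP^p$. Let $\tau:P'\to P$ be the pull-back of the map $\PP^p\to\PP^p$ raising the coordinates to the $e$-th power. As $\sum B_i$ has simple normal crossings, $P'$ is smooth, and locally $\tau$ extracts the $e$-th roots of the equations of the $B_i$. The divisor $Z'=\tau^*Z$ is reduced, and $\OO(Z')$ is an $e$-th power.

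We claim that $\alt(Z')\ge\alt(Z)$. Let $x\in Z'$, and let $B_J$ be the intersection of those $B_i$ which contain $\tau(x)$. Near $x$, the reduced preimage $B'_J$ of $B_J$ is \'etale over $B_J$. The minimal exponent at a point does not increase under restriction to a smooth subvariety, and does not change under restriction to a general member of a base point free system. Both facts follow from \cite[Theorem 1.2]{CDMO}, the second by applying it to the universal member. Thus
$$\alt_x(Z')\ge\alt_x(Z'|_{B'_J})=\alt_{\tau(x)}(Z|_{B_J})\ge\alt(Z).$$

The first case now shows that $\tau^*\psi$ has zero class for the complex $\CC'$ attached to $(P',Z',\tau^*L)$. The invariants of $\tau_*\Omega^i_{P'}$ under the Galois group form the sheaf $\Omega^i_P$. So $\CC$ is the invariant part of $\tau_*\CC'$, hence a direct summand of it, and the class of $\psi$ is zero as well.
\endproof

Let now $X$ be a complete intersection as in the Introduction, with $\alpha_X\ge1$. Let $\omega\in\Omega^j$, $c<j\le n$, be a homogeneous syzygy of degree $\mu$, and assume that
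$$t:=\mu-|d|<(\alpha_X-1)d_1 .$$
Our aim is to show that $\omega$ is trivial. The main step is to prove that
\begin{equation}\label{key}
\iota\omega\equiv\Phi\wedge\eta \pmod I\quad\text{for some } \eta\in\Omega^{j-1-c} \text{ of degree } t .
\end{equation}

\medskip

Suppose first that $\alpha_X=1$, so that $t<0$. In the notation of \eqref{FO} we have $F_0=\OO_X(|d|)$ and $\Gr_1^F\subset N_X(|d|)$. The form $\iota\omega$ is a section of $\Omega^{j-1}_{\PP^n}(\mu)$, and so it gives a section of the first nonzero term of the complex
$$\Omega^{j-1}_{\PP^n}\otimes F_0(t)\longrightarrow\Omega^j_{\PP^n}\otimes\Gr^F_1(t)\longrightarrow\cdots .$$
Its image has components $\pm\,\dd f_i\wedge\iota\omega$. These vanish on $X$, because
\begin{equation}\label{euler}
\dd f_i\wedge\iota\omega=d_if_i\omega-\iota(\dd f_i\wedge\omega).
\end{equation}
Our section therefore lies in the group $\HH^{j-1}$ of this complex, which is zero by \eqref{KS}. Hence \eqref{key} holds with $\eta=0$.

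\medskip

Suppose next that $\alpha_X>1$. Introduce variables $y_1,\dots,y_c$. Give $x_k$ and $\dd x_k$ the bidegree $(1,0)$, and give $y_i$ and $\dd y_i$ the bidegree $(-d_i,1)$. The quotient of $(\C^{n+1}\setminus0)\times(\C^c\setminus0)$ by the corresponding action of $(\C^*)^2$ is a $\PP^{c-1}$-bundle $\pi:P\to\PP^n$, namely the bundle of one-dimensional quotients of $\bigoplus\OO(d_i)$. The line bundle $\OO_P(0,1)$ is very ample, and a rational class $(a,b)$ is ample if $b>0$ and $a+bd_1>0$. Let $\iota_1$ and $\iota_2$ be the contractions with the fields
$$\sum x_k\partial_{x_k}-\sum d_iy_i\partial_{y_i}\qquad\text{and}\qquad\sum y_i\partial_{y_i}.$$
The local sections of $\Omega^i_P(a,b)$ are the $i$-forms in $x,y$ of bidegree $(a,b)$ killed by $\iota_1$ and $\iota_2$.

The polynomial $g=\sum y_if_i$ defines a reduced divisor $Z\subset P$ of class $(0,1)$, with $\alt(Z)=\alpha_X+c-1$. Choose a rational number $\alpha$ with $c<\alpha\le\alt(Z)$ and $t<(\alpha-c)d_1$, and put
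$$L=\OO_P(t,c),\qquad l=j+c-2 .$$
Then $\alpha Z-L=(-t,\alpha-c)$ is ample, and $l<n+c-1=\dim P$. So Proposition \ref{propA} applies to the resulting complex $\CC$.

We attach to $\omega$ a cycle of $\CC$. Write
$$\dd g=\kappa+\sum f_i\,\dd y_i,\qquad \kappa=\sum y_i\,\dd f_i,\qquad \dd y=\dd y_1\wedge\dots\wedge\dd y_c .$$
Taking the coefficient of $\dd y$ modulo $I$ maps the complex of polynomial forms in $x,y$, with differential $\dd g\wedge$, onto the complex $((\Omega^{*-c}/I\Omega^{*-c})[y],\kappa\wedge)$. This is a quasi-isomorphism, because $f_1,\dots,f_c$ is a regular sequence, and so it is surjective on cycles. Since $\kappa\wedge\omega\equiv0$ modulo $I$, there is a $(j+c)$-form $\tilde\omega$ of bidegree $(t,c)$ with $\dd g\wedge\tilde\omega=0$, whose part of degree $c$ in the $\dd y_i$ is congruent to $\omega\wedge\dd y$. Then
$$\psi=\iota_1\iota_2\tilde\omega\in H^0(P,\Omega^l_P\otimes L)$$
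satisfies $\dd g\wedge\psi=\pm g\,\iota_1\tilde\omega$, as $\iota_1\dd g=0$ and $\iota_2\dd g=g$. Thus $\psi$ gives a cycle in $H^0(\CC^l)$, and its class in $\HH^l(\CC)$ is zero.

To read this on $X$, let $Q=\pi^{-1}(X)\subset Z$, let $V$ be the vector space spanned by the $\dd x_k$, and consider the complex $\KK$ with terms
$$\KK^s=\textstyle\bigwedge^{j-1+s}V\otimes\OO_Q(\mu-j+1-s,\,s)$$
and differential $\kappa\wedge$. Let $\phi$ be a local section of $\Omega_P^{l+s}(t,c+s)$. Its part of degree $c-1$ in the $\dd y_i$ is killed by $\iota_2$. Since $y\ne0$, this part is $\chi\wedge\iota_2(\dd y)$ for a unique form $\chi$ not involving the $\dd y_i$, and $\chi$ has bidegree $(\mu,s)$. Restricting the coefficients of $\chi$ to $Q$ gives a map $\rho:\CC^{l+s}\to\KK^s$. It commutes with the differentials, since the $f_i$ vanish on $Q$, and by construction $\rho(\psi)=\pm\iota\omega$. Hence
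$$\iota\omega\in H^0(\KK^0)=(\Omega^{j-1}/I\Omega^{j-1})_\mu$$
has zero class in $\HH^0(\KK)$.

Consider the spectral sequence $E_1^{s,q}=H^q(Q,\KK^s)\Rightarrow\HH^{s+q}(\KK)$. The element $\iota\omega\in E_1^{0,0}$ must be killed by the differentials coming from the terms $E_r^{-r,r-1}$, with $1\le r\le j-1$. The sheaf $R^q\pi_*\OO_Q(a,-r)$ is zero unless $q=c-1$ and $r\ge c$, and it is then a sum of line bundles $\OO_X(b)$. So $E_1^{-r,r-1}$ is zero for $r<c$, and is a sum of groups $H^{r-c}(X,\OO_X(b))$ for $r\ge c$. As $X$ is a complete intersection and $r-c\le m-1$, only $r=c$ contributes. The elements of $E_1^{-c,c-1}$ are represented, for the covering by the open sets $y_i\ne0$, by the \v Cech cocycles $\eta/(y_1\cdots y_c)$, where $\eta\in\Omega^{j-1-c}$ has degree $t$.

The differential of such an element is $\pm\Phi\wedge\eta$, as in the usual construction of the Buchsbaum--Rim complex. Indeed, for $J\subset\{1,\dots,c\}$ put
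$$\sigma_J=\pm\Big(\prod_{i\in J}y_i\Big)^{-1}\Big(\bigwedge_{i\notin J}\dd f_i\Big)\wedge\eta .$$
With suitable signs one has $\kappa\wedge\sigma_J=\sum_{a}(-1)^{a-1}\sigma_{J\setminus\{i_a\}}$ for $J=\{i_1<i_2<\cdots\}$. The right hand side is a \v Cech coboundary, so the $\sigma_J$ form a zigzag from our cocycle to $\sigma_\emptyset=\pm\Phi\wedge\eta$. This proves \eqref{key}.

\medskip

It remains to pass from $\iota\omega$ to $\omega$. Write
$$\iota\omega=\Phi\wedge\eta+\sum_k f_k\beta_k,\qquad \dd f_i\wedge\omega=\sum_k f_k\gamma_{ik}.$$
Then \eqref{euler} becomes $d_if_i\omega=\sum_kf_k(\dd f_i\wedge\beta_k+\iota\gamma_{ik})$. The $f_k$ form a regular sequence, so
$$d_i\,\omega\equiv\dd f_i\wedge\beta_i+\iota\gamma_{ii}\pmod I .$$
On the other hand, Cartan's formula gives
$$\mu\,\omega=\dd\iota\omega+\iota\dd\omega\equiv(-1)^c\Phi\wedge\dd\eta+\sum_i\dd f_i\wedge\beta_i+\iota\dd\omega\pmod I .$$
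Subtracting, we find
$$t\,\omega\equiv(-1)^c\Phi\wedge\dd\eta+\iota\Big(\dd\omega-\sum_i\gamma_{ii}\Big)\pmod I .$$
Hence $\omega$ is trivial if $t\ne0$.

Let $t=0$. We claim that $\eta=0$. Otherwise $\eta$, being of degree zero, is a nonzero constant, and $\Phi\in\iota\Omega^{c+1}+I\Omega^c$. Apply $\iota$ to such an expression of $\Phi$, reduce modulo $(f_2,\dots,f_c)$ and divide by $f_1$. This gives
$$\dd f_2\wedge\dots\wedge\dd f_c\in\iota\Omega^c+(f_2,\dots,f_c)\Omega^{c-1}.$$
After $c$ such steps we get $1\in\iota\Omega^1$, which is absurd. So $\omega$ is a cycle of the complex $(\Omega^*/I\Omega^*,\iota)$. This is the Koszul complex of $x_0,\dots,x_n$ on $S/I$, whose homology ${\rm Tor}^S_j(S/I,\C)$ is zero for $j>c$. Thus $\omega$ is trivial in this case too, and we have proved the following theorem.

\begin{thm}\label{thmA}
Let $X\subset\PP^n$ be a reduced complete intersection of positive dimension and of multidegree $2\le d_1\le\dots\le d_c$. Assume that $X$ has Du Bois singularities, that is, $\alpha_X\ge1$. Then for $c<j\le n$ one has
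$$ER^j(X)_\mu=0\quad\text{for all }\ \mu<\alpha_Xd_1+d_2+\dots+d_c .$$
\end{thm}

Taking $j=n$ and $\alpha_X=(m+1)/2$ gives the nodal case.

\begin{cor}\label{corA}
If $X\subset\PP^n$ is a nodal complete intersection of dimension $m\ge1$ and multidegree $2\le d_1\le\dots\le d_c$, then
$$mdr(X)\ge\left\lceil\frac{(m+1)d_1}{2}\right\rceil+d_2+\dots+d_c-n .$$
\end{cor}

\begin{ex}\label{ex:known}
For $c=1$ the corollary says that $H^n(K^*(f))_\mu=0$ for $\mu<nd/2$, which is the result of \cite{DSt} and \cite{D}. For $m=1$ it says that $mdr(X)\ge|d|-n$, as in \cite{CCF}. For a nodal Calabi--Yau complete intersection threefold, where $|d|=n+1$, it gives $mdr(X)\ge d_1+1$.
\end{ex}

\section{Extremal complete intersections} \label{sec3}

The examples below adapt a familiar construction of hypersurfaces whose singular set is a complete intersection, see \cite{DP} and \cite{St}.

\begin{prop}\label{propB}
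For every $m\ge1$ and every multidegree $2\le d_1\le\dots\le d_c$, some nodal complete intersection gives equality in Corollary \ref{corA}.
\end{prop}

\proof
Let $Y:f_2=\dots=f_c=0$ be a smooth complete intersection of dimension $m+1$, and put $k=\lfloor(m+1)/2\rfloor$. Take general forms $a_1,\dots,a_k$ of degree $1$ and $b_1,\dots,b_k$ of degree $d_1-1$. If $m$ is even, take also general forms $u$ and $v$ of degrees $\lfloor d_1/2\rfloor$ and $d_1-2\lfloor d_1/2\rfloor$. If $m$ is odd, everything involving $u$ and $v$ is to be omitted. Let $X\subset Y$ be given by
$$f_1=a_1b_1+\dots+a_kb_k+vu^2=0 .$$
Letting the $b_i$ and $v$ vary, we see from Bertini's theorem that $X$ is smooth outside the set $a_1=\dots=a_k=u=0$. On this set $\dd f_1=\sum b_i\,\dd a_i$. So the singular points of $X$ are the common zeros on $Y$ of the $m+1$ forms $a_i,b_i,u$. At such a point these forms give local coordinates on $Y$, and $v\neq0$. Hence $X$ is nodal.

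The $n$-form
$$\omega=\dd a_1\wedge\dd b_1\wedge\dots\wedge\dd a_k\wedge\dd b_k\wedge(2v\,\dd u+u\,\dd v)\wedge\dd f_2\wedge\dots\wedge\dd f_c$$
is killed by all the $\dd f_i$, and its degree is $\lceil(m+1)d_1/2\rceil+d_2+\dots+d_c$. Let $x\in\C^{n+1}$ represent a node, so that $\omega(x)\ne0$ and $\dd f_1(x)=0$. Suppose that $\omega$ is trivial, say
$$\omega=\Phi\wedge\eta+\iota\gamma+\sum f_i\beta_i .$$
Evaluating at $x$ gives $\gamma(x)\ne0$. Multiplying by $\dd f_1$ gives $d_1f_1\gamma+\sum f_i\,\dd f_1\wedge\beta_i=0$, whence $d_1\gamma+\dd f_1\wedge\beta_1\in I\Omega^{n+1}$. This forces $\gamma(x)=0$, a contradiction.
\endproof

\begin{rk}\label{rkwh}
Theorem \ref{thmA} is sharp for other singularities too. Let $q(z_0,\dots,z_m)$ have an isolated singularity and be weighted homogeneous of degree $1$, with positive weights $w_i$ such that $\sum w_i\ge1$ and all the $w_id_1$ are integers. Take $f_1=q(h_0,\dots,h_m)$, with $h_i$ general of degree $w_id_1$. Then $\alpha_X=\sum w_i$. The argument above shows that $\dd h_0\wedge\dots\wedge\dd h_m\wedge\dd f_2\wedge\dots\wedge\dd f_c$ is a nontrivial syzygy, and its degree is $\alpha_Xd_1+d_2+\dots+d_c$.
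\end{rk}

\begin{ex}\label{ex:DB}
The hypothesis $\alpha_X\ge1$ cannot be dropped, although it is not needed in \cite[Theorem 9]{DSa}. For $d\ge4$ consider the curve
$$X:\quad x_0^{d-1}x_2-x_1^d=x_3^{d-1}x_1-x_2^d=0$$
in $\PP^3$. It consists of the line $x_1=x_2=0$ and of curves meeting the torus, and the two surfaces are generically transversal along each component. So $X$ is reduced. The singular loci of the two surfaces are the disjoint lines $x_0=x_1=0$ and $x_2=x_3=0$. Hence $X$ has only planar singularities, and $\alpha_X>0$. The formula of Theorem \ref{thmA} would give $ER^3(X)_\mu=0$ for $\mu\le d$. But the fields $\sum w_ix_i\partial_{x_i}$ which multiply each binomial by a constant form a two-dimensional space. They are syzygies with $\mu=4$, and only the multiples of the Euler field are trivial.
\end{ex}

\section{Defects of nodal projective varieties} \label{sec4}

From now on $X\subset\PP^n$ is any reduced projective variety of pure dimension $m\ge1$ and codimension $c$. We assume that $X$ is singular and that all its singularities are isolated hypersurface singularities. Then $X$ is a local complete intersection, and the map $T_{\PP^n}|_X\to N_X$ has rank $c-1$ at each singular point. Its maximal minors define the singular subscheme $\Sigma$, whose local rings are the Tjurina algebras. The sheaf
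$$T^1_X=\coker(T_{\PP^n}|_X\to N_X)$$
is a line bundle on $\Sigma$. For $X$ nodal, $\Sigma$ is the reduced set of nodes. We say that $\Sigma$ {\it imposes independent conditions} on a line bundle $M$, or on the corresponding divisor class, if $H^0(X,M)\to H^0(\Sigma,M|_\Sigma)$ is onto.

We first prove a statement of this kind for a vector bundle.

\begin{prop}\label{propC}
Let $s=m-\lfloor\alpha_X\rfloor$ and let $A$ be an ample line bundle on $X$. Then the map
$$H^0(X,\omega_X\otimes\Sym^sN_X\otimes A)\to H^0(\Sigma,\omega_X\otimes(T^1_X)^{\otimes s}\otimes A)$$
is surjective, where $(T^1_X)^{\otimes0}=\OO_\Sigma$.
\end{prop}

\proof
Since $\alpha_X\le(m+1)/2$, we have $s\ge1$ unless $X$ is a nodal curve. In that case $s=0$, and $\II_\Sigma\,\omega_X$ is the direct image of the canonical sheaf of the normalization. So $H^1(\II_\Sigma\,\omega_X\otimes A)=0$, as required. Assume now that $s\ge1$.

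Let $\LL\subset\cH^c_X(\OO_{\PP^n})$ be the intersection cohomology $\mathcal D$-module of $X$, with the induced Hodge filtration. The sheaves $\EE_a=\omega_{\PP^n}\otimes\Gr^F_a\LL$ are $\OO_X$-modules, and they are zero for $a<0$. By \eqref{FO} there are maps
$$\epsilon_a:\EE_a\to\omega_X\otimes\Sym^aN_X ,$$
compatible with the action of $T=T_{\PP^n}|_X$. They are isomorphisms on the smooth part of $X$. The graded pieces of the de Rham complex of $\LL$, shifted so as to end in degree $0$, are
$$\GG_a=\big[\textstyle\bigwedge^aT\otimes\EE_0\to\dots\to T\otimes\EE_{a-1}\to\EE_a\big].$$

We first show that
\begin{equation}\label{van}
H^i(X,\EE_a\otimes A)=0\quad\text{for all } i>0 \text{ and all ample } A .
\end{equation}
We use induction on $a$, as is done for Hodge ideals in \cite{MP1}. The Euler sequences
$$0\to\textstyle\bigwedge^{b-1}T\to\OO_X(b)^{\oplus\binom{n+1}{b}}\to\bigwedge^bT\to0$$
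and the induction hypothesis show that $\bigwedge^bT\otimes\EE_{a'}\otimes A$ has no higher cohomology for $a'<a$ and $b\ge0$. Therefore $H^i(\EE_a\otimes A)=\HH^i(\GG_a\otimes A)$ for $i>0$, and this group is zero by \eqref{KS}.

Next we show that
\begin{equation}\label{gen}
T\otimes\EE_{s-1}\to\EE_s\quad\text{is surjective,}
\end{equation}
in other words that $\cH^0\GG_s=0$. Put $p=m-s=\lfloor\alpha_X\rfloor$. As $X$ is a local complete intersection, $\Q^H_X[m]$ is a mixed Hodge module, and it surjects onto the intersection cohomology module. The graded pieces of its de Rham complex are the shifted Du Bois complexes $\DB^{m-a}_X[a]$, see \cite{Sa3}. By strictness they map onto the complexes $\GG_a$ term by term, and all these complexes end in degree $0$. So $\cH^0\GG_s$ is a quotient of $\cH^s\DB^p_X$.

The vanishing of the last sheaf is a result of \cite{PSV}, whose proof is short. In the analytic topology there is a spectral sequence $E_1^{a,b}=\cH^b\DB_X^a$ converging to the constant sheaf $\C_X$, placed in degree $0$. One has $E_1^{a,b}=0$ for $a+b>m$. One has also $E_1^{a,b}=0$ for $a<p$ and $b>0$, because $\DB^a_X=\Omega^a_X$ when $\alpha_X\ge a+1$, by \cite[Theorem 1.1]{MOPW}. Since $p+s=m$ and $s\ge1$, no nonzero differential enters or leaves the position $(p,s)$. Hence $E_1^{p,s}=E_\infty^{p,s}=0$, and \eqref{gen} follows.

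The kernel and the cokernel of $\epsilon_s$ have finite support. So \eqref{van} implies that $H^0(\omega_X\otimes\Sym^sN_X\otimes A)$ maps onto $H^0(\coker\epsilon_s\otimes A)$. By \eqref{gen}, the image of $\epsilon_s$ lies in the image of $T\otimes\omega_X\otimes\Sym^{s-1}N_X$. Thus $\omega_X\otimes(T^1_X)^{\otimes s}$ is a quotient of $\coker\epsilon_s$, which ends the proof.
\endproof

The minors of the Jacobian matrix allow us to replace $N_X$ by a line bundle.

\begin{thm}\label{thmC}
Let $X\subset\PP^n$ be a reduced singular projective variety of pure dimension $m\ge1$ with only isolated hypersurface singularities. Let $H$ be the hyperplane class and $A$ any ample Cartier divisor on $X$.

\smallskip

\noindent (i) The singular subscheme $\Sigma$ imposes independent conditions on
$$K_X+(m-\lfloor\alpha_X\rfloor)\big(K_X+(m+2)H\big)+A .$$

\noindent (ii) If $X$ is nodal, its nodes impose independent conditions on
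$$\big(\lfloor m/2\rfloor+1\big)(K_X+mH)-H+A,$$
and in particular on $(\lfloor m/2\rfloor+1)(K_X+mH)$.
\end{thm}

\proof
Put $R=\det(N_X(-1))=\omega_X(m+1)$ and $\Delta=R(1)$. A constant vector field $v$ on $\C^{n+1}$ gives a section $\bar v$ of $N_X(-1)$, and such sections generate the image of $T_{\PP^n}(-1)|_X$. So the sections $\bar v_1\wedge\dots\wedge\bar v_c$ generate $\II_\Sigma\otimes R$. Choose $v_1,\dots,v_{c-1}$ such that $\bar v_1,\dots,\bar v_{c-1}$ are linearly independent at each singular point, and define
$$\lambda:N_X\to\Delta,\qquad \lambda(\xi)=\xi\wedge\bar v_1\wedge\dots\wedge\bar v_{c-1}.$$
This map is surjective near $\Sigma$, and it sends the image of $T_{\PP^n}|_X$ into $\II_\Sigma\otimes\Delta$. So it induces an isomorphism $T^1_X\to\Delta|_\Sigma$. Applying $\Sym^s\lambda$ to the sections given by Proposition \ref{propC}, we get (i).

For $X$ nodal and $m=2k+1$ we have $m-\alpha_X=k$, and (ii) is a restatement of (i).

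Let $X$ be nodal and $m=2k$. Let $W\subset X$ be the zero scheme of a general section of $\II_\Sigma\otimes R$. This sheaf is globally generated, so $W$ is smooth outside $\Sigma$. At a node of $X$ the equation of $W$ has a general linear part, so $W$ has a node there. Thus $W$ is a nodal variety of dimension $2k-1$ with singular subscheme $\Sigma$, and Proposition \ref{propC} applies to it with $s=k-1$. The surjection $N_W\to N_X|_W$ induces an isomorphism $T^1_W\to T^1_X$. Composing it with $\lambda$, we see as before that $\Sigma$ imposes independent conditions on
$$\omega_W\otimes\Delta^{k-1}(A)=\big(\omega_X\otimes R\otimes\Delta^{k-1}(A)\big)|_W .$$
Now $R$ is nef, having a finite base locus, and $X$ has rational singularities. Kodaira vanishing gives $H^1(X,\omega_X\otimes\Delta^{k-1}(A))=0$, so the sections of the above line bundle extend from $W$ to $X$. Finally, the class of $\omega_X\otimes R\otimes\Delta^{k-1}(A)$ is $(k+1)(K_X+mH)-H+A$.
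\endproof

For complete intersections of even dimension one can do better by adding a variable, a device used for hypersurfaces in \cite{DSt} and \cite{D}.

\begin{cor}\label{corC}
Let $X$ be a nodal complete intersection of dimension $m\ge1$ and multidegree $2\le d_1\le\dots\le d_c$, and put $\delta=\sum(d_i-1)$. The nodes of $X$ impose independent conditions on the forms of degree
$$\frac{m+1}{2}(\delta-1)\ \text{ if $m$ is odd},\qquad \frac{m+2}{2}(\delta-1)+1-\left\lfloor\frac{d_1}{2}\right\rfloor\ \text{ if $m$ is even}.$$
\end{cor}

\proof
Since $K_X+mH=(\delta-1)H$, the odd case is Theorem \ref{thmC} (ii).

Let $m$ be even, and choose coordinates such that $x_0=1$ at every node. Put $e=\lfloor d_1/2\rfloor$ and $h=z^e-x_0^e$, where $z$ is a new variable. Define $X'\subset\PP^{n+1}$ by the equations $f_i+a_ih^2=0$, with $a_i$ general of degree $d_i-2e$. It is smooth where $h\ne0$, by Bertini's theorem. Where $h=0$, its Jacobian matrix is that of $X$ with a zero column added. So its singular points are the points $(x:\zeta)$ with $x\in\Sigma$ and $\zeta^e=1$. They are nodes, since $h$ can replace $z$ as a local coordinate there and the $a_i$ are general.

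By the odd case, these points impose independent conditions in degree $q=(m+2)(\delta-1)/2$. Given a function $\varphi$ on $\Sigma$, there is thus a form $\sum G_i(x)z^i$ of degree $q$ with value $\zeta^{e-1}\varphi(x)$ at each $(x:\zeta)$. Then $\varphi$ is the restriction to $\Sigma$ of the sum of the $G_i$ with $i\equiv e-1$ modulo $e$. These have degree at most $q-e+1$, and we homogenize their sum using $x_0$.
\endproof

\begin{ex}\label{ex:net}
For a hypersurface, the required degree exceeds that of $K_X$ by about $(m-1)d/2$. One might expect that for a complete intersection this excess is bounded in terms of $m$ and $d_c$. This is false already for surfaces cut out by quadrics.

Let $e\ge2$. On a smooth plane cubic take three distinct cosets of a subgroup of order $e$, represented by three collinear points. The $3e$ dual lines have only double and triple points. Among the triple points are the $e^2$ points where the lines of the first coset meet those of the second. These form a complete intersection of type $(e,e)$, so they fail to impose independent conditions in degree $2e-3$.

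Embed $\PP^2$ in $\PP^{3e-1}$ by the equations of the lines, and let $X$ be its preimage under the map squaring the coordinates. Then $X$ is a complete intersection of $\delta=3e-3$ quadrics. Its singularities are nodes, lying over the triple points, and $K_X=(\delta-3)H$. Taking invariants under the changes of sign, we see that the nodes fail to impose independent conditions in degree $2(2e-3)=\frac43\delta-2$.
\end{ex}

\begin{rk}\label{rkopen}
For $m$ odd, Theorem \ref{thmC} (ii) is sharp. The nodes of the hypersurfaces in Proposition \ref{propB} form a complete intersection of $(m+1)/2$ linear forms and $(m+1)/2$ forms of degree $d-1$. They fail to impose independent conditions in degree $(m+1)(d-2)/2-1$, so the term $A$ cannot be omitted.

For $m$ even, Corollary \ref{corC} recovers the optimal bound of \cite{D} for hypersurfaces of even degree, and exceeds it by one for odd degree. That bound suggests that the coefficient $\lfloor m/2\rfloor+1$ in Theorem \ref{thmC} (ii) might be lowered to $(m+1)/2$, with $A$ an ample $\Q$-divisor making the sum Cartier. We have neither a proof nor a counterexample. Example \ref{ex:net} shows that for surfaces the coefficient cannot be less than $4/3$.
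\end{rk}

\end{document}
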